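\documentclass[reqno]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{\rm\bfseries{Remark}}[section]
\newtheorem{exm}[rem]{\rm\bfseries{Example}}

\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\C{{\mathbb C}}
\def\BB{{\mathcal B}}
\def\MM{{\mathcal M}}
\def\NN{{\mathcal N}}
\def\PP{{\mathcal P}}
\def\Mt{{\widetilde M}}
\def\Ind{\mathrm{Ind}}
\def\e{\varepsilon}
\def\n{\noindent}

\begin{document}

\title[Lagrangian pseudo-isotopy and smooth isotopy]{Lagrangian pseudo-isotopy and the smooth form of the Biran--Cornea conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every Lagrangian pseudo-isotopy starting from a closed, weakly exact, spin Lagrangian submanifold of dimension at least four is smoothly isotopic, relative to its ends, to the trace of a formal Lagrangian isotopy. This gives the smooth form of the conjecture of Biran and Cornea on exact cobordisms, under the hypotheses with which Su\'arez determined their diffeomorphism type. The proof displaces the cobordism from itself and wraps the continuation equation of this {\it non-compact} pair around an annulus. We apply the result to show that the smooth type of a weakly exact spin Lagrangian link depends only on the Hamiltonian isotopy classes of its components.
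\end{abstract}
\maketitle

\section{Introduction}

Arnold [A] introduced the notion of cobordism between closed Lagrangian submanifolds $L_0$, $L_1$ of a symplectic manifold $(M^{2n},\omega)$. A cobordism is a compact Lagrangian submanifold $W\subset M\times T^*[0,1]$ whose ends are $L_0$ and $L_1$. The basic example is the suspension
\begin{equation}\label{susp}
\{(x,s,a)\mid x\in\phi^s_H(L_0),\ a=H(x,s)\}
\end{equation}
of a Hamiltonian isotopy. Any cobordism which, like this one, is diffeomorphic to a cylinder is called a {\it Lagrangian pseudo-isotopy} [Po]. Chekanov [C1] and Biran and Cornea [BC] discovered that cobordisms become rigid once their holomorphic discs are under control. This led to the following conjecture, which is recorded in [S].

\medskip
\n{\bf Conjecture} (Biran--Cornea). {\it An exact Lagrangian cobordism with one end on each side is Hamiltonian isotopic to a suspension.}
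\medskip

The conjecture has three layers. The manifold $W$ should be a cylinder. This cylinder should be smoothly isotopic to the trace $\{(\iota_s(x),s,0)\}$ of an isotopy $\iota_s$ from $L_0$ to $L_1$; we call this the {\it smooth form} of the conjecture. Finally, all the isotopies should be Hamiltonian. The recent counterexample to the nearby Lagrangian conjecture [OA] is a reason to treat the last layer separately.

The positive results known to us concern the first layer. Tanaka [T] treated simply connected cotangent bundles, and Barraud and Su\'arez [BS] studied the fundamental group of $W$. Su\'arez [S] proved that an exact, orientable, spin cobordism with $n\ge5$ is a pseudo-isotopy, provided both maps $\pi_1(L_i)\to\pi_1(W)$ are isomorphisms. On the other hand, there are monotone cobordisms which are not suspensions [Hi].

Knowing that $W$ is a cylinder does not tell us that $L_0$ and $L_1$ are smoothly isotopic. Hudson's theorem that concordance implies isotopy [Hu] applies to cylinders in $M\times[0,1]$, and $W$ lives in a space with one more dimension. Its projection to $M\times[0,1]$ has circles of double points, which carry the obstruction to isotopy studied in [D, HQ]. The main purpose of the present paper is to prove that this obstruction vanishes.

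Throughout, $M$ is connected and is either closed or convex at infinity (see \S2). A Lagrangian submanifold is {\it weakly exact} if $\omega$ vanishes on all discs with boundary on it. Spin manifolds are oriented, and Lagrangian submanifolds need not be connected.

\medskip
\n{\bf Theorem I.} {\it Let $L_0\subset M$ be a closed, weakly exact, spin Lagrangian submanifold of dimension $n\ge4$, and let $W$ be any Lagrangian pseudo-isotopy from $L_0$ to $L_1$. Then $W$ is smoothly isotopic, relative to its ends, to the trace of an isotopy from $L_0$ to $L_1$. This isotopy underlies a formal Lagrangian isotopy.}
\medskip

Combining this with the theorem of Su\'arez quoted above, we obtain the second layer of the conjecture wherever that theorem provides the first.

\medskip
\n{\bf Corollary.} {\it Let $W$ be an exact spin Lagrangian cobordism in a Liouville manifold, between closed connected Lagrangian submanifolds $L_0$, $L_1$ of dimension $n\ge5$. Suppose that both maps $\pi_1(L_i)\to\pi_1(W)$ are isomorphisms. Then the smooth form of the conjecture holds for $W$. In particular $L_0$ and $L_1$ are smoothly isotopic in $M$.}
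\medskip

Theorem I has two consequences whose statements do not mention cobordisms. In the first one, the components of a link are allowed to pass through each other.

\medskip
\n{\bf Theorem II.} {\it Let $L^1,\dots,L^k\subset M$ be disjoint closed, weakly exact, spin Lagrangian submanifolds of dimension $n\ge4$. Let $\phi_1,\dots,\phi_k$ be Hamiltonian diffeomorphisms such that the $\phi_j(L^j)$ are again disjoint. Then a single smooth isotopy of $M$ carries each $L^j$ to $\phi_j(L^j)$.}

\medskip
\n{\bf Theorem III.} {\it Let $L_0$, $L_1$ be closed exact spin Lagrangian submanifolds of dimension $n\ge4$ in a Liouville manifold $M$. If they have Legendrian isotopic lifts to $M\times\R$, then they are smoothly isotopic in $M$.}
\medskip

Earlier results on smooth unknotting and unlinking in high dimensions concern special situations: Lagrangian submanifolds of $\C^n$ [DE, N], nearby cotangent fibres [ES] and nearby cocores [ADP]. The theorems above make no assumption on the homotopy type of $M$.

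Our method comes from Oh's study [O] of the continuation equation
\begin{equation}\label{CR}
\left\{\begin{array}{l}
\frac{\partial u}{\partial\tau}+J\frac{\partial u}{\partial t}=0\\[2pt]
u(\tau,0)\in A,\quad u(\tau,1)\in B_{\rho(\tau)}
\end{array}\right.
\end{equation}
for non-compact Lagrangian submanifolds $A$ and $B_r$ whose intersections stay in a compact set. Oh passes to cobordisms in $M\times T^*\R$, where unwanted intersections can be removed by adding a function of $s$ to the coordinate $a$. We apply this shift to a push-off of $W$ itself. The intersections of the shifted copies with $W$ trace out the circles of double points mentioned above. We then let $\tau$ run over a circle instead of a line. For constant $\rho$ the relevant solutions of (\ref{CR}) are the intersection points, while for a suitable non-constant $\rho$ there are no solutions at all. The solutions in between form a surface bounded by the double circles, and this surface guides a Whitney move.

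The exclusion of solutions by a long plateau goes back to Gromov [G] and Chekanov [C2]. Annuli are used as traces in the Cardy relation; see [Ab]. The last section of [O] raises the question whether pseudo-isotopies are Hamiltonian, but not the smooth question treated here.

\section{Lagrangian pseudo-isotopy}

We call $M$ {\it convex at infinity} if it carries a compatible almost complex structure $J_M$ and an exhausting function $\varphi$ which is pluri-subharmonic outside a compact set. Liouville manifolds have this property. If $M$ is closed, $J_M$ is any compatible structure. We put
$$
\Mt=M\times T^*\R,\qquad J=J_M\oplus i,
$$
with complex coordinate $s+ia$ on $T^*\R$. The symplectic form $\omega+ds\wedge da$ is again denoted by $\omega$, and lengths are measured with $\omega(\cdot,J\cdot)$. Our sign convention is $X_H=J\nabla H$. Thus the flow of a function $h(s)$ is $a\mapsto a+rh'(s)$.

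\begin{defn}
Let $L$ be a closed $n$-manifold. A {\it Lagrangian pseudo-isotopy} is the image $W$ of a Lagrangian embedding $\iota:L\times[0,1]\to M\times T^*[0,1]$ with flat collars. This means that, for some $\e>0$, the part of $W$ where $s\le\e$ consists of the points
$$
\iota(x,\sigma)=(\iota_0(x),\sigma,0),\qquad\sigma\le\e,
$$
and that the analogous condition holds for $s\ge1-\e$ with an embedding $\iota_1$. We write $L_i=\iota_i(L)$.
\end{defn}

By uniqueness of collars, every cobordism with flat ends which is diffeomorphic to a cylinder has such a parametrization. When we regard $W$ as a submanifold of $\Mt$, we extend both ends horizontally to infinity. The inclusion $(M,L_0)\to(\Mt,W)$ is a homotopy equivalence of pairs. Therefore $W$ is weakly exact and spin as soon as $L_0$ is.

\begin{exm}\label{ex}
Let $j_s:L\to M$ be Lagrangian immersions, and let $a_s:L\to\R$ be functions with
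$$
da_s=-\omega(\partial_sj_s,dj_s(\cdot)).
$$
Then $(x,s)\mapsto(j_s(x),s,a_s(x))$ is a Lagrangian immersion. It is an embedding exactly when $a_s(x)\ne a_s(y)$ for all $x\neq y$ with $j_s(x)=j_s(y)$. The suspension (\ref{susp}) is a special case. We are free to add a function of $s$ to $a_s$ on each component of $L$.
\end{exm}

A {\it formal Lagrangian isotopy} is a smooth isotopy $\iota_s:L\to M$ between Lagrangian embeddings, together with a homotopy from $d\iota_s$ to a family of Lagrangian monomorphisms $TL\to\iota_s^*TM$. The homotopy must run through monomorphisms and be constant for $s=0,1$.

\section{The intersection class}

In this section we recall the invariant of Hatcher and Quinn and state our vanishing theorem for it.

Suppose that $A$ and $B$ are manifolds with maps to a manifold $V$, and that $j=\dim A+\dim B-\dim V$ is $0$ or $1$. Let $\PP=\PP(A,B)$ be the space of triples consisting of $x\in A$, $y\in B$ and a path in $V$ from the image of $x$ to that of $y$. We pull back $TA$, $TB$ and $TV$ to $\PP$. A {\it cycle} is a closed $1$-manifold $\Gamma$ with a map to $\PP$ and a stable isomorphism
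\begin{equation}\label{data}
T\Gamma\oplus TV\cong TA\oplus TB\oplus\R^{1-j}.
\end{equation}
Cycles are considered up to bordism through surfaces carrying the corresponding data.

For $j=1$, a compact transverse intersection $A\cap B$ is a cycle, with constant paths. We use the following form of the Whitney trick.

\begin{thm}[{[HQ, Theorem 2.2]}]\label{HQ}
Let $A$ and $B$ be compact neat $m$-dimensional submanifolds of $V^{2m-1}$ which are transverse and have disjoint boundaries. Suppose that $m\ge5$ and that the cycle $A\cap B$ is null-bordant. Then an isotopy with compact support in the interior of $V$ moves $A$ off $B$.
\end{thm}

The condition $m\ge5$ is the range $\dim V>\frac32m+1$ of [HQ]. The isotopy is constructed there near the null-bordism, so the boundaries play no role.

For $j=0$, let $A\subset V$ be a submanifold and let $g_r:B\to V$, $0\le r\le R$, be a homotopy from the given map such that $g_0$ and $g_R$ miss $A$. Suppose that
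$$
\Gamma=\{(x,y,r)\mid x=g_r(y)\}
$$
is compact. After a small perturbation it is cut out transversely. The tracks of the homotopy give a map $\Gamma\to\PP$, and the differential of the equation gives (\ref{data}). We call the resulting bordism class the {\it intersection class} of the homotopy. By transversality, it does not change under deformations which keep $\Gamma$ compact and keep the two end maps disjoint from $A$.

We now specialize to $V=\Mt$ and $m=n+1\ge5$. Let $A,B\subset\Mt$ be properly embedded, weakly exact, spin Lagrangian submanifolds. We assume that outside a compact set both are products of closed submanifolds of $M$ with horizontal rays. The rays of $A$ are at height $a=0$ and those of $B$ at height $a=\delta>0$. Let $h(s)$ be a function whose derivative has compact support, let $\phi^r$ be its flow, and put $B_r=\phi^r(B)$. The intersections $A\cap B_r$ then stay in a compact set.

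\begin{thm}\label{key}
If $A\cap B_0=A\cap B_R=\emptyset$, then the intersection class of $\{\phi^r|_B\}_{0\le r\le R}$ is zero.
\end{thm}

The next two sections contain the proof. After a small compactly supported Hamiltonian perturbation of $A$, we may assume that $\Gamma$ is cut out transversely.

\section{Annuli with moving boundary and a priori estimates}

Fix $\ell>0$ and put $S^1=\R/\ell\Z$. For a smooth function $\rho:S^1\to[0,R]$, we consider maps $u:S^1\times[0,1]\to\Mt$ satisfying
\begin{equation}\label{ann}
\left\{\begin{array}{l}
\frac{\partial u}{\partial\tau}+J\frac{\partial u}{\partial t}=\eta(\tau,t,u)\\[2pt]
u(\tau,0)\in A,\quad u(\tau,1)\in B_{\rho(\tau)}.
\end{array}\right.
\end{equation}
The term $\eta$ is there only for transversality. Let $p_u(\tau)\in\PP$ be the path $u(\tau,\cdot)$ followed by the flow line of $-X_h$ which leads from $u(\tau,1)$ back to $B$ in time $\rho(\tau)$. From now on, a {\it solution} means a solution of (\ref{ann}) for which the loop $p_u$ is contractible in $\PP$.

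Choose a compact set $K=K_M\times[-S,S]^2$ as follows. If $M$ is closed, $K_M=M$. Otherwise $K_M$ is a sublevel set of $\varphi$ whose interior contains the projections of $A$ and $B$, and outside whose interior $\varphi$ is pluri-subharmonic. We take $S$ so large that $|a|<S$ on $A$ and on all $B_r$, and that for $|s|\ge S-1$ these submanifolds lie over the lines $a=0$ and $a=\delta$ respectively. We always assume that $\eta$ is supported in the interior of $K$, and that
\begin{equation}\label{bounds}
\int_{S^1}|\rho'|\,d\tau\le4R,\qquad\int_{S^1\times[0,1]}\sup_{\Mt}|\eta|^2\,d\tau\,dt\le1.
\end{equation}

\begin{lem}\label{energy}
Every solution satisfies
$$
\Big|\int u^*\omega\Big|\le\sup|h|\int|\rho'|\,d\tau,\qquad
\int\big(|\partial_\tau u|^2+|\partial_tu|^2\big)\le E:=8R\sup|h|+1.
$$
\end{lem}

\begin{proof}
Since $p_u$ is contractible and $A$, $B$ are Lagrangian, the annulus swept out by the paths $p_u(\tau)$ has area zero by Stokes' theorem. It consists of $u$ and the annulus
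$$
(\tau,t)\mapsto\phi^{(1-t)\rho(\tau)}(y(\tau)),\qquad y(\tau)=\phi^{-\rho(\tau)}(u(\tau,1))\in B.
$$
Up to sign, the area of the latter is $\int\rho\,(h\circ y)'\,d\tau=-\int\rho'\,(h\circ y)\,d\tau$. This proves the first inequality. The second follows from (\ref{bounds}) and the identity
$$
|\partial_\tau u|^2+|\partial_tu|^2=2\omega(\partial_\tau u,\partial_tu)+|\eta|^2.\qedhere
$$
\end{proof}

Note that $E$ does not depend on $\ell$. Since the ends of $A$ and $B_r$ are at different heights, the distance $d$ from $A$ to $B_0\cup B_R$ is positive. We fix $T>E/d^2$ and put $\ell=10T$.

\begin{lem}\label{plateau}
If $\rho\equiv0$ or $\rho\equiv R$ on some interval of length $T$, there is no solution.
\end{lem}

\begin{proof}
For $\tau$ in this interval the path $u(\tau,\cdot)$ has length at least $d$. By the Cauchy--Schwarz inequality $\int|\partial_tu|^2\ge Td^2>E$, which contradicts Lemma \ref{energy}.
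\end{proof}

The $C^0$-estimate follows from the maximum principle, as in [O, \S2].

\begin{prop}\label{compact}
All solutions lie in the interior of $K$. If $(\rho,\eta)$ varies in a compact smooth family, the space of solutions is compact in the $C^\infty$-topology.
\end{prop}

\begin{proof}
Wherever $u$ is not in the interior of $K$, it is locally $J$-holomorphic. Near such a point $s\circ u$ and $a\circ u$ are conjugate harmonic functions. The maximum principle, applied to $\pm a\circ u$ and $\varphi\circ u$, confines $u$ in these directions, because the boundary of $u$ is confined.

Suppose that $\max s\circ u\ge S$. Near a boundary point where the maximum is attained, $a\circ u$ is constant along the boundary. Hence $\partial_t(s\circ u)=0$ there, and $s\circ u$ extends harmonically by reflection. The set where the maximum is attained is therefore open as well as closed, so $s\circ u$ is constant. Then $a\circ u$ is constant too, although it equals $0$ and $\delta$ on the two boundary circles. The case $\min s\circ u\le-S$ is excluded in the same way.

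The domain is fixed and the energy is bounded. By Gromov compactness, a sequence of solutions can fail to subconverge only by bubbling off a holomorphic sphere, or a holomorphic disc on $A$ or on some $B_r$. Weak exactness excludes these.
\end{proof}

\section{Construction of the null-bordism}

In this section we prove Theorem \ref{key}. The surface itself is easy to produce. Most of the work goes into extending the isomorphism (\ref{data}) over it.

Choose $\beta:S^1\to[0,1]$ which equals $1$ on $[0,T]$, is supported in $(-T,2T)$, and is monotone on each side of $[0,T]$. Consider the family
\begin{equation}\label{two}
\rho_{r,c}(\tau)=r\,(1-c\beta(\tau)),\qquad(r,c)\in[0,R]\times[0,1].
\end{equation}
We let $\eta$ depend on $(r,c)$, with $\eta=0$ for small $c$, and denote by $\MM$ the space of triples $(r,c,u)$ with $u$ a solution. By Lemma \ref{plateau} there are no solutions on the three sides $r=0$, $r=R$ and $c=1$. On the side $c=0$, Lemma \ref{energy} shows that $u$ has zero area and so is constant. The solutions on this side therefore form the curve $\Gamma$.

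\begin{lem}\label{const}
Let $F_0,F_1$ be Lagrangian subspaces of a hermitian vector space $Z$. Consider the operator $\partial_\tau+J\partial_t$ on maps $S^1\times[0,1]\to Z$ with boundary values in $F_0$ and $F_1$. It is naturally the direct sum of an invertible operator and the map
$$
F_0\oplus F_1\to Z,\qquad(v_0,v_1)\mapsto J(v_1-v_0).
$$
\end{lem}

\begin{proof}
With these boundary conditions $J\partial_t$ is self-adjoint. Hence the operator is invertible on the non-zero Fourier modes in $\tau$. A map independent of $\tau$ is the sum of an affine path from $F_0$ to $F_1$ and a path vanishing at both ends. The operator sends the affine paths to constants as stated. It sends the paths vanishing at both ends isomorphically onto the functions of mean zero.
\end{proof}

At a constant solution, a variation $r'$ of the parameter $r$ replaces $v_1$ by $v_1+r'X_h$. So the linearization of (\ref{ann}) in $(r,u)$ reduces to $J$ times the linearization of the equation $x=\phi^r(y)$ defining $\Gamma$. In particular the solutions with $c=0$ are regular, and by compactness so are those with small $c$. A generic $\eta$ makes the remaining solutions regular, by the usual Sard--Smale argument for inhomogeneous terms [MS].

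Since $p_u$ is contractible, the linearization in $u$ has index zero. Thus $\MM$ is a compact surface with $\partial\MM=\Gamma$, and there is a stable isomorphism
\begin{equation}\label{TM}
T\MM\cong\Ind\oplus\R^2,
\end{equation}
where $\Ind$ is the index bundle of the linearizations in $u$. Over $\Gamma$, Lemma \ref{const} identifies $\Ind$ with $TA+TB-T\Mt$. Under this identification (\ref{TM}) restricts to (\ref{data}), because the factor $J$ is removed by the homotopy $e^{\theta J}$, $0\le\theta\le\pi/2$. We have to extend this identification from $\Gamma$ to the surface.

Let $\BB$ be the classifying space of triples $(Z,F_0,F_1)$, where $Z$ is a hermitian bundle of rank $m$ and $F_0,F_1$ are Lagrangian subbundles with spin structures. Parallel transport along paths turns $(T\Mt,TA,TB)$ into such a triple over $\PP$, classified by a map $G:\PP\to\BB$. A loop in $\BB$ defines a Cauchy--Riemann operator on the annulus, up to a contractible choice. Contracting the flow lines in $p_u$ deforms the operator of the loop $G\circ p_u$ into the linearization at $u$. So $\Ind$ is pulled back from the space of contractible loops in $\PP$.

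\begin{lem}\label{B}
There is a class $\kappa\in H^3(\BB;\Z_2)$ which is the second component of a $4$-connected map $\BB\to K(\Z,1)\times K(\Z_2,3)$.
\end{lem}

\begin{proof}
The space $\BB$ is the homotopy fibre product of two copies of $B\mathrm{Spin}(m)$ over $BU(m)$. For $m\ge5$ the space $B\mathrm{Spin}(m)$ is $3$-connected. The map $\pi_4B\mathrm{Spin}(m)\to\pi_4BU(m)$ is multiplication by $\pm2$ on $\Z$, since $c_2(F\otimes\C)=-p_1(F)$ and the generator has $p_1=\pm2$. The exact sequence of the fibre product shows that $\BB$ is connected, with
$$
\pi_1\BB=\Z,\qquad\pi_2\BB=0,\qquad\pi_3\BB=\Z_2.
$$
The third Postnikov stage is thus a $K(\Z_2,3)$-fibration over a circle. It is trivial because $\Z_2$ has no non-trivial automorphism.
\end{proof}

Let $Y$ be a compact surface with a map $q$ to the loop space of $\PP$ which sends $\partial Y$ to constant loops. The two maps
$$
q_1(y,\tau)=q(y)(\tau),\qquad q_0(y,\tau)=q(y)(0)
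$$
from $Y\times S^1$ to $\PP$ agree on the boundary. Together they define a map from the double of $Y\times S^1$ to $\PP$. Let $o(Y)\in\Z_2$ be the value of $G^*\kappa$ on this closed $3$-manifold. It is invariant under bordism of $(Y,q)$ relative to $\partial Y$.

\begin{lem}\label{extend}
Suppose that $Y$ is connected, $\partial Y\ne\emptyset$ and $o(Y)=0$. Then the identification of $\Ind$ with $q_0^*(TA+TB-T\Mt)$ over $\partial Y$ extends over $Y$.
\end{lem}

\begin{proof}
The maps $Gq_1$ and $Gq_0$ agree on $Y_0=(Y\times\{0\})\cup(\partial Y\times S^1)$. By Lemma \ref{B}, the obstructions to a homotopy between them relative to $Y_0$ lie in
$$
H^1(Y\times S^1,Y_0;\Z)=H^0(Y,\partial Y;\Z)=0
$$
and in
$$
H^3(Y\times S^1,Y_0;\Z_2)=H^2(Y,\partial Y;\Z_2)=\Z_2.
$$
The second obstruction is $o(Y)$, so the homotopy exists. It deforms our family of operators, relative to $\partial Y$, into a family independent of $\tau$. Lemma \ref{const} applies to the latter family over all of $Y$.
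\end{proof}

For a path component $\PP_\alpha$ of $\PP$, let $\Gamma_\alpha$ and $\MM_\alpha$ be the parts of $\Gamma$ and $\MM$ lying over it.

\begin{prop}\label{o}
We have $o(\MM_\alpha)=0$ for every $\alpha$.
\end{prop}

\begin{proof}
We enlarge (\ref{two}) to the four-parameter family
$$
\rho(\tau)=r\,\big(1-c\beta(\tau+\vartheta)\big)\big(1-c'\beta(\tau)\big),\qquad(r,c,c',\vartheta)\in[0,R]\times[0,1]^2\times S^1,
$$
which still satisfies (\ref{bounds}). If $r=0$, $c=1$ or $c'=1$, then $\rho$ vanishes on an interval of length $T$. The supports of the two bumps have total length at most $6T$, while $\ell=10T$. So if $r=R$, then $\rho\equiv R$ on an interval of length $T$. By Lemma \ref{plateau}, none of these faces carries a solution.

On the face $c'=0$ we use the perturbation chosen for $\MM$, rotated by $\vartheta$. On the face $c=0$ we use the same perturbation, unrotated and with $c'$ in place of $c$. Both vanish near the corner $c=c'=0$. We extend them generically to the interior.

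Let $\NN_\alpha$ be the space of solutions over $\PP_\alpha$. By Proposition \ref{compact} it is a compact $4$-manifold with corners. Its boundary consists of two copies of $\MM_\alpha\times S^1$, glued along $\Gamma_\alpha\times S^1$. The map $u\mapsto p_u(0)$ is defined on all of $\NN_\alpha$. It restricts to $q_1$ on the face $c'=0$ and to $q_0$ on the face $c=0$. Hence $G^*\kappa$ vanishes on the double.
\end{proof}

\begin{proof}[Proof of Theorem \ref{key}]
Fix $\alpha$ with $\Gamma_\alpha\ne\emptyset$. The space of contractible loops in $\PP_\alpha$ is connected. So we can join the components of $\MM_\alpha$ by interior connected sums, extending both the map to this loop space and the isomorphism (\ref{TM}). The result is a connected surface $Y$ with $\partial Y=\Gamma_\alpha$, bordant to $\MM_\alpha$ relative to the boundary. By Proposition \ref{o} we have $o(Y)=0$. Lemma \ref{extend} and (\ref{TM}) now extend (\ref{data}) over $Y$, with respect to the map $y\mapsto q(y)(0)$. Thus every $\Gamma_\alpha$ is null-bordant.
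\end{proof}

\section{Compression of the cobordism}

In this section we prove Theorem I. All isotopies are fixed near the ends of $W$.

Let $\sigma$ be the second coordinate on $W=L\times[0,1]$, extended by $\sigma=s$ over the horizontal ends. Extend it to a function $\tilde\sigma$ on $\Mt$ such that $\tilde\sigma-s$ has compact support in $\{0<s<1\}$, and put $\nu=X_{\tilde\sigma}|_W$. Modulo $TW$ we have $\nu=J\nabla(\sigma|_W)$. So $\nu$ is nowhere tangent to $W$, and it equals $\partial_a$ near the ends.

We use the compression theorem of Rourke and Sanderson [RS] in its relative form. It says that if a compact submanifold of $Q\times\R$, of dimension less than $\dim Q$, has a nowhere tangent vector field, then an ambient isotopy makes this field vertical. The isotopy can be fixed near a closed set where the field is already vertical.

With $Q=M\times[0,1]$ we obtain a diffeomorphism $\Phi$, isotopic to the identity with compact support, for which $\Phi_*\nu=\partial_a$. Write
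$$
\Phi\circ\iota=(f,a):L\times[0,1]\to Q\times\R.
$$
Then $f$ is an immersion. After a small perturbation, which keeps $\Phi_*\nu$ close to $\partial_a$, it is self-transverse and has no triple points. Its double points are naturally ordered, and they form the closed curve
$$
\Gamma_f=\{(w_+,w_-)\mid f(w_+)=f(w_-),\ a(w_+)>a(w_-)\}.
$$
This is a cycle over the path space of the pair of maps $(f,f)$.

\begin{prop}\label{double}
The cycle $\Gamma_f$ is null-bordant.
\end{prop}

\begin{proof}
Let $A=W$, and let $B$ be the image of $W$ under the time-$\delta$ flow of $\tilde\sigma$. For small $\delta>0$ it is disjoint from $A$, and its ends are at height $\delta$. Choose $h$ with $h'\ge0$, with $h'$ compactly supported, and with $h'=1$ on $[0,1]$. Near the ends of $W$ and beyond them, $B_r$ lies in $\{a>0\}$ and so misses $A$. Choose $R$ so large that the part of $B_R$ over $[0,1]$ lies above $W$ and above the support of $\Phi$. By Theorem \ref{key}, the intersection class of $\{\phi^r|_B\}$ with $W$ vanishes.

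We now restrict to $0\le s\le1$ and consider the two-parameter family of maps
$$
\Phi\circ\phi^r|_B+y\,\partial_a,\qquad0\le r\le R,\quad0\le y\le y_0.
$$
For large $y_0$, the sides $r=R$ and $y=y_0$ miss $\Phi(W)$. Near the ends the whole family misses $\Phi(W)$. The side $y=0$ has intersection class zero, so the same holds for the side $r=0$. This side is the upward translation of $\Phi(B)$.

For small $\delta$, the push-off $\Phi(B)$ is homotopic to $\Phi(W)+\delta\partial_a$ in the complement of $\Phi(W)$. Therefore the homotopy $\Phi(W)+y\partial_a$, $y\ge\delta$, has intersection class zero. Its intersection curve is $\Gamma_f$. Projecting to $Q$, and cancelling the direction $\partial_a$ against the parameter $y$ in (\ref{data}), we obtain the assertion.
\end{proof}

\begin{prop}\label{compress}
The pair $(W,\nu)$ is isotopic, as a submanifold with a nowhere tangent field, to $(W',\partial_a)$ with $W'\subset Q\times\{0\}$.
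\end{prop}

\begin{proof}
Proposition \ref{double} gives a compact surface $\Sigma$ with $\partial\Sigma=\Gamma_f$, maps $p_\pm:\Sigma\to W$ extending $w_\pm$, and a homotopy $\Lambda:\Sigma\times[0,1]\to Q$ from $fp_+$ to $fp_-$. It also gives an extension of (\ref{data}). We may assume that all these maps avoid the boundaries of $W$ and $Q$.

Since $\dim W\ge5$, general position makes $p_+(\Sigma)$ and $p_-(\Sigma)$ disjoint. Let $U$ be a compact codimension zero submanifold of the interior of $W$ which contains $p_+(\Sigma)$ in its interior and misses $p_-(\Sigma)$. Every double point has $w_+\in\mathrm{Int}\,U$ and $w_-\notin U$. So $f$ embeds both $U$ and $U'=W\setminus\mathrm{Int}\,U$, and $f(\partial U)$ contains no double point. Since $3+n<2n+1$, we may also assume that $\Lambda$ misses $f(\partial U)$.

Remove from $Q$ a thin open tubular neighbourhood of $f(\partial U)$, which meets $f(W)$ in a bicollar of $f(\partial U)$, and call the result $V$. Then $f(U)\cap V$ and $f(U')\cap V$ are neat submanifolds of $V$ with disjoint boundaries. They meet along $\Gamma_f$, and $\Sigma$ is a null-bordism of this cycle in $V$. Theorem \ref{HQ} moves the first submanifold off the second. This gives a regular homotopy $f_\theta$, $0\le\theta\le1$, from $f$ to an embedding $f_1$. Every double point of every $f_\theta$ has one preimage in $U\cap f^{-1}(V)$ and the other in $U'$.

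Choose $b:W\to[0,1]$ equal to $1$ on $U\cap f^{-1}(V)$ and to $0$ on $U'$. Then the three families
$$
\big(f,(1-\theta)a+\theta b\big),\qquad(f_\theta,b),\qquad\big(f_1,(1-\theta)b\big)
$$
consist of embeddings, and $\partial_a$ is nowhere tangent to any of them. Their concatenation, preceded by the isotopy to $\Phi$, is the required isotopy.
\end{proof}

\begin{proof}[Proof of Theorem I]
The embedding $f_1:L\times[0,1]\to M\times[0,1]$ is a concordance of codimension $n\ge3$. By Hudson's theorem [Hu], it is isotopic to $\iota_0\times\mathrm{id}$ through concordances which are fixed on $L\times\{0\}$. During this isotopy the upper end describes an isotopy of $L$ in $M$. Consequently $f_1$ is isotopic, relative to both ends, to the trace of an isotopy $\iota_\sigma$ from $\iota_0$ to $\iota_1$. Together with Proposition \ref{compress} this proves the first assertion.

For the second assertion, note that the field $\partial_a$ stays nowhere tangent during the last isotopy as well. We use unitary parallel transport along the whole isotopy to identify $\iota^*T\Mt$ with $Z\oplus\C$, where $Z=\iota_\sigma^*TM$. Let $v$ be the unit vector field along $W$ in the direction of $\nabla(\sigma|_W)$. The differentials and the normal fields of the isotopy give a homotopy, relative to the ends, between the monomorphisms
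$$
(d\iota|_{TL},\,v,\,Jv)\quad\text{and}\quad(d\iota_\sigma,\,\partial_s,\,\partial_a)
$$
from $TL\oplus\R^2$ to $Z\oplus\C$.

Since $S^{2n+1}$ is $2n$-connected, we can rotate $v$ to $\partial_s$ by unitary automorphisms, relative to the ends. The first monomorphism then becomes $(F,\partial_s,\partial_a)$, where $F:TL\to Z$ is Lagrangian. The space of $2$-frames in $\R^{2n+2}$ is $(2n-1)$-connected, and our homotopy is parametrized by a manifold of dimension $n+2\le2n-1$. So we can deform the homotopy, relative to its boundary, until the last two vectors equal $(\partial_s,\partial_a)$ throughout. Its projection to $Z$ is a homotopy of monomorphisms from $F$ to $d\iota_\sigma$.
\end{proof}

\section{Links and Legendrian lifts}

In this section we deduce Theorems II and III. In each case we build a pseudo-isotopy from Example \ref{ex} and apply Theorem I. The first construction is the shift of the Hamiltonian used in [O, \S4].

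\begin{proof}[Proof of Theorem II]
Let $H^j$ be a compactly supported Hamiltonian whose flow carries $L^j$ to $\phi_j(L^j)$, and which vanishes for $s\notin[\frac13,\frac23]$. Choose a function $\chi(s)$ which vanishes near $0$ and $1$ and equals $1$ on $[\frac13,\frac23]$, and choose $C>2\max_j\sup|H^j|$. Let $W^j$ be the suspension of $L^j$ under the Hamiltonian $H^j+jC\chi(s)$.

For $s\in[\frac13,\frac23]$ the $W^j$ are separated by the coordinate $a$. For the other values of $s$ they are separated in $M$. So their union is a Lagrangian pseudo-isotopy from $\bigcup L^j$ to $\bigcup\phi_j(L^j)$. Theorem I and isotopy extension finish the proof.
\end{proof}

The second construction is a version of the passage from Legendrian isotopies to Lagrangian concordances [EG, Cha].

\begin{proof}[Proof of Theorem III]
Let $\lambda$ be the Liouville form and $\psi^k$ the Liouville flow. Write the Legendrian isotopy as $(\iota_s,z_s):L\to M\times\R$, with $\iota_s^*\lambda=dz_s$, and make it stationary outside $[\frac13,\frac23]$. For a function $k(s)$ vanishing near $0$ and $1$, put
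$$
j_s=\psi^{k(s)}\circ\iota_s,\qquad a_s=e^{k(s)}\big(\lambda(\partial_s\iota_s)-\partial_sz_s-k'(s)z_s\big).
$$
The map $(j_s,s,a_s)$ pulls $\lambda-a\,ds$ back to $d(e^kz)$. It is therefore a Lagrangian immersion with flat collars.

Each $\iota_s$ is an immersion, so the set of $(s,x,y)$ with $x\ne y$ and $\iota_s(x)=\iota_s(y)$ is compact. It is contained in $\{\frac13\le s\le\frac23\}$, and $z_s(x)\ne z_s(y)$ on it. If $k'$ is a sufficiently large constant on $[\frac13,\frac23]$, then $a_s(x)\ne a_s(y)$ on this set. We thus obtain a pseudo-isotopy from $L_0$ to $L_1$, and Theorem I applies.
\end{proof}

\section{Further discussions}

We have not addressed the Hamiltonian layer of the conjecture. Theorem I shows that, in its range, neither the smooth nor the formal isotopy class can distinguish the ends of a pseudo-isotopy. Finer invariants would be needed, such as the parametrized Whitehead torsion studied for nearby Lagrangian submanifolds in [CP]. Nor have we removed the hypothesis on fundamental groups from the Corollary. It is used only to know that $W$ is a cylinder.

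The spin condition enters only through Lemma \ref{B}. Without it there are further obstructions in low degrees, and we do not know how to remove them with our moduli spaces. It would be interesting to know whether the condition is necessary.

The restriction $n\ge4$ comes from the Whitney move. For $n=3$, the homotopy $\Lambda$ in Proposition \ref{compress} can meet $f(W)$ in isolated interior points, and these give a secondary obstruction of the type of a triple linking number. We expect it to be governed by the analogue of (\ref{ann}) on a pair of pants, but we have not proved this.

\end{document}
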